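\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbN}{\mathbb N}\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}\newcommand{\bbQ}{\mathbb Q}
\newcommand{\calB}{\mathcal B}\newcommand{\calH}{\mathcal H}
\newcommand{\calI}{\mathcal I}\newcommand{\calJ}{\mathcal J}
\newcommand{\calK}{\mathcal K}\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}\newcommand{\fS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\spec}{spec}\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\inte}{int}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
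\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Joint Realization of Herglotz Operators]{Joint Realization of
Sequences of Operator-Valued Herglotz Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite or infinite sequences of operator-valued
Herglotz functions have minimal realizations by members $H+t_jKK^*$ of
one family of self-adjoint perturbations. The coupling constants $t_j$
and the essential spectrum are prescribed, and discrete eigenvalues are
disregarded. For perturbations of rank $k$, the absolutely continuous
parts must agree and have multiplicity at most $k$, and the singular
multiplicities must have sum at most $k$. This is a converse to the
Aronszajn--Donoghue theorem for countably many operators. In the trace
class only the agreement of the absolutely continuous parts remains,
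and in every larger normed ideal this condition disappears as well. We
also treat self-adjoint extensions of symmetric operators with finite
deficiency indices.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Our aim is to carry the realization theorems of Gesztesy, Kalton,
Makarov, and Tsekanovskii \cite{GKMT} from pairs of Herglotz operators
to arbitrary sequences, and to replace their compatibility condition by
conditions on spectral multiplicities.

For a Hilbert space $\calK$, let $\calN_1(\calK)$ be the class of
Herglotz operators
\begin{equation}\label{1.1}
M(z)=\int_\bbR d\Omega(\lambda)(\lambda-z)^{-1},\quad
z\in\bbC\backslash\bbR,
\end{equation}
where $\Omega$ is a positive operator measure with
$\Omega(\bbR)\in\calB(\calK)$. By \cite{GKMT}, Theorem~3.7, every such
function has the form $K^*(H-z)^{-1}K$ with $H$ self-adjoint. The same
theorem shows that two of them have the form
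$M_j(z)=K^*(H+KL_jK^*-z)^{-1}K$, with common $H$ and $K$, precisely
when their total masses agree and
\begin{equation}\label{1.2}
M_2(z)=M_1(z)\big(I+(L_2-L_1)M_1(z)\big)^{-1}.
\end{equation}
The counterparts for self-adjoint extensions are Theorems~4.10 and 4.12
of \cite{GKMT}.

Formula \eqref{1.2} computes $M_2$ from $M_1$. It does not say which
spectral properties two, or infinitely many, members of a family of
perturbations can have together. To pose this as a realization problem,
we let each function be read off by an operator $K_j$ of its own. Fix a
nonempty closed set $S\subseteq\bbR$, finitely or countably many
distinct real numbers $t_j$, and functions $M_j\in\calN_1(\calK_j)$
with measures $\Omega_j$. We look for a self-adjoint operator $H$ with
essential spectrum $S$, a compact operator $K$ whose range is
generating for $H$, and bounded operators $K_j$ such that
\begin{equation}\label{1.3}
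M_j(z)=K_j^*(H+t_jKK^*-z)^{-1}K_j\quad\text{for all }j.
\end{equation}
Each of these realizations is to be minimal, in the sense that
$\ran(K_j)$ generates exactly the spectral subspace of $H+t_jKK^*$
belonging to $S$. Equivalently, the part of $H+t_jKK^*$ in that
subspace is to be unitarily equivalent to the model operator $A_j$ of
$M_j$. Every self-adjoint operator occurs as a model operator. For
$S=\bbR$ we are therefore prescribing the unitary equivalence classes
of all the operators $H+t_jKK^*$.

It is clearly necessary that
$\inte(S)\subseteq\supp(\Omega_j)\subseteq S$. Assuming this, we prove
that the problem has a solution
\begin{itemize}
\item[(I)] with $K$ of rank $k<\infty$ if and only if the absolutely
continuous parts of the $A_j$ are unitarily equivalent and of
multiplicity at most $k$, and the multiplicity functions $n_j$ of their
singular parts satisfy $\sum_jn_j\le k$;
\item[(II)] with $KK^*$ of trace class if and only if the absolutely
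continuous parts of the $A_j$ are unitarily equivalent;
\item[(III)] with $KK^*$ in any given larger symmetrically normed
ideal, such as a Schatten class $\calB_p$, $p>1$, without any further
condition.
\end{itemize}

The necessity of these conditions rests on known results. These are the
Kato--Rosenblum theorem (\cite{Ka}, Ch.~X), the theorem of Aronszajn
\cite{Ar} and Donoghue \cite{Do} for $k=1$, and its matrix version due
to Liaw and Treil \cite{LT}. Further results on the direct problem can
be found in \cite{GT}, \cite{LST}. The new assertion is sufficiency.
The earlier results known to us that prescribe unitary equivalence
classes concern two operators. For the ideals in (III) they go back to
Weyl, von Neumann, and Kuroda \cite{Ku}, and for the trace class to
Carey and Pincus \cite{CP}, in both cases without a sign condition on
the perturbation. The closest work is that of Poltoratski \cite{Po00}
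(see also \cite{Po99}). He showed that two cyclic operators with
singular, mutually singular spectral measures and the same spectrum are
equivalent up to a rank one perturbation, provided that there are no
eigenvalues at the endpoints of spectral gaps. Liaw \cite{Li} admitted
absolutely continuous spectrum under additional hypotheses. These
proofs construct the spectral shift function of the pair, which gives
no direct control of a third coupling constant. (For pairs they do
avoid eigenvalues in the gaps, which is impossible for general
sequences; see Remark~\ref{r6.2}.) For large sets of coupling
constants, examples with mixed spectral types were constructed in
\cite{DFP}, \cite{DS}.

Section~\ref{s2} contains the scalar construction, which is the core of
the paper. In Section~\ref{s3} we deduce (I) and (II). Statement (III)
needs a different argument, given in Section~\ref{s4}. In
Section~\ref{s5} we transfer (I) to self-adjoint extensions.
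Section~\ref{s6} presents examples and explains the limits of our
results.

We end with some notation. Hilbert spaces are complex and separable,
scalar products are linear in the second argument, and
$uv^*=(v,\cdot\,)u$. The spectral measure of a self-adjoint operator
$A$ is $E_A$, and the \emph{part of $A$ over} a Borel set $G$ is its
restriction to $\ran(E_A(G))$. Scalar measures are positive Borel
measures on $\bbR$ unless stated otherwise, and they may be zero. We
write $\mu^{ac}$, $\mu^s$ for the Lebesgue decomposition, $\sim$ for
equivalence of measures, and
$F_\mu(z)=\int d\mu(\lambda)(\lambda-z)^{-1}$. Multiplication by the
variable in $L^2(\mu)$ is denoted by $\Lambda_\mu$. For
$G\subseteq\bbR$, the Lebesgue measure is $|G|$, the set of
accumulation points is $G'$, and
$G_\delta=\{x\in\bbR\,|\,\dist(x,G)\le\delta\}$. The index set $\calJ$
is $\bbN$ or a nonempty initial segment of $\bbN$.

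\section{Construction of a Scalar Herglotz Function}\label{s2}

This section settles the case of rank one. We use two classical facts
about a finite measure $\mu\ne0$ (see, e.g., \cite{Si}).
\begin{itemize}
\item[(F1)] The limit $F_\mu(\lambda+i0)$ exists and is finite a.e.,
$d\mu^{ac}=\pi^{-1}\mathrm{Im}\,F_\mu(\lambda+i0)\,d\lambda$, and
$\mathrm{Im}\,F_\mu(\lambda+i0)=\infty$ for $\mu^s$-a.e.~$\lambda$.
\item[(F2)] If $F_{\pi_s}=F_\mu/(1-sF_\mu)$, $s\in\bbR$, then
$\int_\bbR\pi_s(G)\,ds=|G|$ for all Borel sets $G$.
\end{itemize}

Given $a\in\bbR$ and a finite measure $\sigma$, put
\begin{equation}\label{2.1}
m(z)=z-a+F_\sigma(z),\qquad
H_t=\begin{pmatrix}a+t&1^*\\1&\Lambda_\sigma\end{pmatrix}
\text{ in }\bbC\oplus L^2(\sigma),\quad t\in\bbR.
\end{equation}
Then $H_t=H_0+t\phi\phi^*$, where $\phi=(1,0)$ is a cyclic unit vector.
Its spectral measure $\mu_t$ for $H_t$ satisfies
\begin{equation}\label{2.2}
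F_{\mu_t}(z)=(t-m(z))^{-1}.
\end{equation}
By (F1), the measures $\mu_t^{ac}$ are equivalent and the $\mu_t^s$ are
mutually singular. We also note the following consequence of
\eqref{2.2}.
\begin{itemize}
\item[(F3)] If $a$ converges and $\sigma$ converges in total variation,
then $\mu_t$ converges weakly. In particular, $\mu_t(O)$ is lower
semicontinuous in $(a,\sigma)$ for open sets $O$.
\end{itemize}

\begin{hypothesis}\label{h2.1}
The set $S\subseteq\bbR$ is closed and nonempty, and the real numbers
$t_j$, $j\in\calJ$, are distinct. The finite measures $\omega_j$
satisfy $\inte(S)\subseteq\supp(\omega_j)\subseteq S$, and
$\omega_i^{ac}\sim\omega_j^{ac}$, $\omega_i^s\perp\omega_j^s$ for
$i\ne j$.
\end{hypothesis}

\begin{theorem}\label{t2.2}
Assume Hypothesis~\ref{h2.1} and let $\delta>0$. Then $a$ and $\sigma$
in \eqref{2.1} can be chosen so that

\noindent(i) $\mu_{t_j}|_S\sim\omega_j$ for all $j\in\calJ$;

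\noindent(ii) $\spec_{ess}(H_0)=S$ and $\spec(H_0)\subseteq S_\delta$.

\noindent If a point $x_*\in S$ is given which is not an atom of any
$\omega_j$, one can also achieve

\noindent(iii) $\sigma(\{x_*\})=0$ and
$\int d\sigma(\lambda)(\lambda-x_*)^{-2}=\infty$.
\end{theorem}

We obtain $m$ by adding small Herglotz functions one at a time. Each
addition must keep, up to factors close to one, the pieces of the
$\omega_j$ that are already present in the $\mu_{t_j}$. The first lemma
describes additions with this property. It involves the parallel sum
(cf.~\cite{AD})
\[
\mu:\tau=f(1-f)(\mu+\tau),\qquad f=d\mu/d(\mu+\tau).
\]
If $\mu$ and $\tau$ have densities $x$ and $y$ with respect to some
measure, then $\mu:\tau$ has density $xy/(x+y)$. Hence
\begin{equation}\label{2.3}
\mu\ge\alpha\text{ and }\tau\ge R\alpha\quad\text{imply}\quad
\mu:\tau\ge R(1+R)^{-1}\alpha .
\end{equation}
In all lemmas of this section $\sigma$ has compact support, and a tilde
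marks the objects belonging to the new function $\wti m$.

\begin{lemma}\label{l2.3}
Let $\tau$ be a finite measure with compact support, and let
$q(z)=s+(w,(Y-z)^{-1}w)$, where $s\in\bbR$ and $Y$ is bounded and
self-adjoint. Then
\begin{equation}\label{2.4}
g=q/(1-qF_\tau)=s+F_\varsigma
\end{equation}
for a finite measure $\varsigma$ with compact support. Put
$\wti m=m+g$, $T_t=H_t\oplus\Lambda_\tau$, and $\psi=\phi\oplus1$. Then
for every $t\in\bbR$, $\wti\mu_t$ is the spectral measure of $\phi$ for
\begin{equation}\label{2.5}
\widehat T_t=\begin{pmatrix}T_t-s\psi\psi^*&\psi w^*\\
w\psi^*&Y\end{pmatrix},
\end{equation}
and $\wti\mu_t\ge\mu_t:\tau$. If $w=0$, then $\wti\mu_t-\mu_t:\tau$ is
absolutely continuous with respect to the spectral measure of $\psi$
for $T_t-s\psi\psi^*$.
\end{lemma}

\begin{proof}
Unless $q\equiv0$, we have $g=-(F_\tau-1/q)^{-1}$. So $g$ is a Herglotz
function which is analytic at infinity with value $s$, and \eqref{2.4}
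follows. Write $F=F_{\mu_t}$. Taking the Schur complement in
\eqref{2.5} gives
\[
(\phi,(\widehat T_t-z)^{-1}\phi)
=(\phi,(T_t-z-q\psi\psi^*)^{-1}\phi)
=F+\frac{qF^2}{1-q(F+F_\tau)}=\frac1{t-m-g}.
\]
Now represent $T_t$ as multiplication in $L^2(\mu_t)\oplus L^2(\tau)$,
with $\phi=(1,0)$ and $\psi=(1,1)$. The cyclic subspace of $\psi$
consists of the pairs $(u,u)$. Its orthogonal complement reduces
$\widehat T_t$, and $\widehat T_t=T_t$ there. With
$f=d\mu_t/d(\mu_t+\tau)$, the corresponding decomposition of $\phi$ is
$(f,f)+(1-f,-f)$. The second term has spectral measure
$(1-f)^2\mu_t+f^2\tau=\mu_t:\tau$. If $w=0$, the first term lies in the
cyclic subspace of $\psi$ for $T_t-s\psi\psi^*$.
\end{proof}

Next we choose $q$ so that a given measure appears in one of the
$\wti\mu_t$. The device of completing a contraction to an intertwining
isometry is familiar from interpolation theory (cf.~\cite{KKY}). Let
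$C\subset\bbR$ be compact with $\supp(\tau)\subseteq C$, and fix
$t\in\bbR$. For real $\lambda\notin C\cup\supp(\sigma)$ put
\begin{equation}\label{2.6}
v(\lambda)=t-m(\lambda),\qquad
r(\lambda)=\big(1,-(\Lambda_\sigma-\lambda)^{-1}1\big)\oplus
v(\lambda)(\Lambda_\tau-\lambda)^{-1}1 .
\end{equation}
Both functions are continuous, and
\begin{equation}\label{2.7}
(T_t-\lambda)r(\lambda)=v(\lambda)\psi,\qquad(r(\lambda),\phi)=1.
\end{equation}

\begin{lemma}\label{l2.4}
Let $\rho$ be a finite measure whose support $P$ is compact and
disjoint from $C\cup\supp(\sigma)$. Suppose that the operator
$\Gamma f=\int r(\lambda)f(\lambda)\,d\rho(\lambda)$ on $L^2(\rho)$
satisfies $\|\Gamma\|^2\le\theta<1$, and let $Z\subset\bbR$ be
countable. Then for all but countably many $\kappa\in(0,1]$ there is a
function $q$ as in Lemma~\ref{l2.3}, with $s=0$, such that

\noindent(i) $\wti\mu_t\ge\kappa\rho$;

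\noindent(ii) $g$ is meromorphic in $\bbC\backslash(C\cup P')$ and has
no pole in $Z\backslash(C\cup P)$.

\noindent Moreover, for each $\eps>0$ there is an $\eta>0$, depending
only on $\eps$, $\theta$, and $\tau(\bbR)$, such that
$\|v\|_{L^2(\rho)}\le\eta$ implies $\varsigma(\bbR)\le\eps$ and
$\supp(\varsigma)\subseteq(C\cup P)_\eps$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_\rho$, $\Gamma_\kappa=\kappa^{1/2}\Gamma$,
$v_\kappa=\kappa^{1/2}v$, and
$\Delta=(I-\Gamma_\kappa^*\Gamma_\kappa)^{1/2}$. By \eqref{2.7},
$T_t\Gamma_\kappa-\Gamma_\kappa\Lambda=\psi v_\kappa^*$. Therefore
\[
N=\Delta^2\Lambda+v_\kappa\psi^*\Gamma_\kappa
=\Lambda-\Gamma_\kappa^*T_t\Gamma_\kappa
+\Gamma_\kappa^*\psi v_\kappa^*+v_\kappa\psi^*\Gamma_\kappa
\]
is self-adjoint. Take $Y=\Delta^{-1}N\Delta^{-1}$ and
$w=-\Delta^{-1}v_\kappa$. Then
\[
T_t\Gamma_\kappa+\psi w^*\Delta=\Gamma_\kappa\Lambda,\qquad
w\psi^*\Gamma_\kappa+Y\Delta=\Delta\Lambda .
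\]
In other words, the isometry $Uf=(\Gamma_\kappa f,\Delta f)$ satisfies
$\widehat T_tU=U\Lambda$. Since $U^*\phi$ is the constant function
$\kappa^{1/2}$, this proves (i).

The operator $\Gamma$ is Hilbert--Schmidt, so $Y-\Lambda$ is compact
and $\spec_{ess}(Y)=P'$. Thus $q$ is meromorphic off $P'$, and $g$ is
meromorphic off $C\cup P'$. From
$q(z)=(v_\kappa,(N-z\Delta^2)^{-1}v_\kappa)$ and \eqref{2.4} we get
$g(z)=(v_\kappa,D(z)^{-1}v_\kappa)$ for nonreal $z$, where
\begin{equation}\label{2.8}
D(z)=(I-\kappa\Gamma^*\Gamma)(\Lambda-z)+\kappa v\psi^*\Gamma
-\kappa F_\tau(z)vv^* .
\end{equation}
For fixed $x\notin C\cup P$, the operator $D(x)$ is the invertible
operator $\Lambda-x$ plus $\kappa$ times a fixed compact operator. It
is therefore invertible, and $g$ is analytic at $x$, for all but
finitely many $\kappa\in(0,1]$. This proves (ii).

Finally, let $\dist(z,C\cup P)\ge\eps$. The first term of \eqref{2.8}
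has an inverse of norm at most $((1-\theta)\dist(z,P))^{-1}$. The other
two have total norm at most
$\eta(1+\tau(\bbR))^{1/2}+\eta^2\tau(\bbR)/\eps$. For small $\eta$ it
follows that $g$ is analytic at all such $z$, with
$|g(z)|\le2\eta^2((1-\theta)\dist(z,P))^{-1}$. Letting $z\to\infty$
gives $\varsigma(\bbR)\le2\eta^2/(1-\theta)$.
\end{proof}

For the rest of this section we assume Hypothesis~\ref{h2.1}. Choose
pairwise disjoint Borel subsets $B_0$ and $B_j$, $j\in\calJ$, of $S$
such that $\omega_j^{ac}\sim\chi_{B_0}d\lambda$, $|B_j|=0$, and
$\omega_j^s$ is carried by $B_j$ for all $j\in\calJ$. Let $Z\subseteq
S$ be the countable set of all atoms of the $\omega_j$. If $x_*$ is
given, we remove it from $B_0$ and all $B_j$ and add it to $Z$.

\begin{definition}\label{d2.5}
Let $m$ be as in \eqref{2.1}, with $\supp(\sigma)$ compact, and let $C$
be a compact subset of $B_0\cup\bigcup_jB_j$. The pair $(m,C)$ is
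\emph{admissible} if $m$ is meromorphic in $\bbC\backslash C$, has no
pole in $Z\backslash C$, and $\omega_j|_C\ll\mu_{t_j}$ for all
$j\in\calJ$. In this case $\alpha_j$ denotes the part of $\mu_{t_j}|_C$
that is absolutely continuous with respect to $\omega_j$, so that
$\alpha_j\sim\omega_j|_C$.

For $0<\eps<1$, an \emph{$\eps$-successor} of $(m,C)$ is an admissible
pair $(\wti m,\wti C)$ with $\wti C\supseteq C$ and
$\wti m=m+s+F_\varsigma$, $s\in\bbR$, such that
\[
|s|+\varsigma(\bbR)\le\eps,\qquad\supp(\varsigma)\subseteq S_\eps,
\qquad\wti\alpha_j\ge(1-\eps)\alpha_j\text{ for }j\le1/\eps .
\]
\end{definition}

An $\eps$-successor of an $\eps$-successor is a $2\eps$-successor. To
produce $\eps$-successors we always apply Lemma~\ref{l2.3} with
\begin{equation}\label{2.9}
\tau=\eps^{-1}2^{1/\eps}\sum_{j\in\calJ}2^{-j}\alpha_j .
\end{equation}
By \eqref{2.3}, whatever $q$ is,
\begin{equation}\label{2.10}
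\wti\mu_{t_j}\ge\beta_j\alpha_j,\quad\text{where $\beta_j>0$ for all
$j$, and $\beta_j\ge1-\eps$ for $j\le1/\eps$.}
\end{equation}
The next lemma removes all unwanted spectrum from $C$.

\begin{lemma}\label{l2.6}
Every admissible pair $(m,C)$ has an $\eps$-successor $(\wti m,C)$ such
that $\wti\alpha_j=\wti\mu_{t_j}|_C$ for all $j\in\calJ$.
\end{lemma}

\begin{proof}
Take $q\equiv s$. Then $g=s/(1-sF_\tau)$ is meromorphic off $C$,
$\varsigma(\bbR)=s^2\tau(\bbR)$, and $\supp(\varsigma)$ lies within
distance $|s|\tau(\bbR)$ of $C$. A given point outside $C$ is a pole of
$g$ for at most one $s$. By \eqref{2.10} we obtain an $\eps$-successor
for almost every small $s$.

Fix $j$ and let $F=F_{\mu_{t_j}+\tau}$. The spectral measure $\pi_s$ of
$\psi$ for $T_{t_j}-s\psi\psi^*$ satisfies $F_{\pi_s}=F/(1-sF)$. Since
$|C\backslash B_0|=0$, we have $\chi_C\,d\lambda\ll\tau$. So
$F(\lambda+i0)$ exists and is finite and nonreal for all $\lambda\in C$
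outside a null set $N_j$. By (F1), the singular part of $\pi_s$ gives
no mass to $C\backslash N_j$. By (F2), $\pi_s(N_j)=0$ for almost every
$s$. Choose $s$ so that this holds for all $j$.

By Lemma~\ref{l2.3}, the singular part of $\wti\mu_{t_j}|_C$ is then
that of $\mu_{t_j}:\tau$. It is absolutely continuous with respect to
both $\mu_{t_j}^s$ and $\sum_i2^{-i}\alpha_i^s$. For $i\ne j$ we have
$\alpha_i^s\le\mu_{t_i}^s\perp\mu_{t_j}^s$, so it is absolutely
continuous with respect to $\alpha_j^s$, and hence with respect to
$\omega_j$. Also $\wti\mu_{t_j}^{ac}|_C\ll\omega_j$, because
$|C\backslash B_0|=0$.
\end{proof}

\begin{lemma}\label{l2.7}
Let $(m,C)$ be admissible, $j\in\calJ$, and $0<\eps<1/(2j)$. Each of
the following properties holds for some $2\eps$-successor of $(m,C)$.

\noindent(A) $\omega_j(\bbR\backslash\wti C)\le\eps$.

\noindent(B)
$\wti\alpha_j(\bbR)+\wti\mu_{t_j}(\bbR\backslash S)\ge1-5\eps$.

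\noindent(C) For a given $x\in\partial S$, the set $\supp(\wti\sigma)$
contains a point $x'$ with $0<|x'-x|\le\eps$.

\noindent(D) If $x_*$ is given,
$\int d\wti\sigma(\lambda)(\lambda-x_*)^{-2}\ge1/\eps$.
\end{lemma}

\begin{proof}
For (A) and (B) we apply Lemma~\ref{l2.4}, with $t=t_j$, to a measure
$\rho$ such that $P\subseteq S_{\eps/2}$, $P\backslash S$ is finite,
$P\cap S\subseteq B_0\cup B_j$, and $\rho|_S\sim\omega_j|_P$. Put
$\wti C=C\cup(P\cap S)$. Then $(\wti m,\wti C)$ is admissible. Indeed,
the condition on poles follows from Lemma~\ref{l2.4}\,(ii), since
$P'\cup Z\subseteq S$. Next, $\omega_i|_C\ll\wti\mu_{t_i}$ for all $i$
by \eqref{2.10}, and $\omega_j|_P\ll\wti\mu_{t_j}$ by
Lemma~\ref{l2.4}\,(i). For $i\neq j$ we have
$\omega_i|_P\sim\omega_j^{ac}|_P\ll\wti\mu_{t_j}^{ac}
\sim\wti\mu_{t_i}^{ac}$. If $\theta$ is fixed and $\|v\|_{L^2(\rho)}$
is small enough, this pair is an $\eps$-successor.

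(A) The set $\supp(\sigma)\backslash C$ is countable and disjoint from
$Z$, hence $\omega_j$-null. Choose a compact set
$Q\subseteq(B_0\cup B_j)\backslash(C\cup\supp(\sigma))$ with
$\omega_j(\bbR\backslash(C\cup Q))\le\eps$. If $\omega_j(Q)=0$, no
change is needed. Otherwise let $\rho$ be a small positive multiple of
$\omega_j|_Q$, which makes both $\|\Gamma\|$ and $\|v\|_{L^2(\rho)}$
small.

(B) By Lemma~\ref{l2.6} we may assume $\alpha_j=\mu_{t_j}|_C$ and look
for an $\eps$-successor. Outside $C$, the measure $\mu_{t_j}$ is purely
atomic. Choose atoms $x_1,\dots,x_p\in S\backslash C$ whose masses
$c_l$ satisfy $\sum_lc_l\ge\mu_{t_j}(S\backslash C)-\eps$. (If there
are no such atoms, no change is needed.) The function $m$ is analytic
at $x_l$, and $v(x_l)=0$. By \eqref{2.6} and \eqref{2.7}, the $r(x_l)$
are eigenvectors of $H_{t_j}$. They are mutually orthogonal, and
$\|r(x_l)\|^2=1/c_l$.

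Take small disjoint neighborhoods $O_l$ of the $x_l$. If
$x_l\in\inte(S)$, let $\rho_l$ be the normalized restriction of
$\omega_j$ to a compact subset of $O_l\cap(B_0\cup B_j)$ of positive
measure. If $x_l\in\partial S$, let $\rho_l$ be the unit mass at a
point of $O_l\backslash S$. Put $\rho=(1-\eps)\sum_lc_l\rho_l$. By
orthogonality, the operator
$f\mapsto\sum_lr(x_l)\int_{O_l}f\,d\rho$ has norm $(1-\eps)^{1/2}$. As
the $O_l$ shrink, its distance from $\Gamma$ tends to zero, and so does
$\|v\|_{L^2(\rho)}$. Thus Lemma~\ref{l2.4} applies with
$\theta=1-\eps/2$ and some $\kappa\ge1-\eps$, and $\varsigma(\bbR)$ is
as small as we wish.

Before shrinking the $O_l$, fix $d>0$ with
$\mu_{t_j}(S_d\backslash S)\le\eps$. We may then assume
$P\subseteq S_d$ and, by (F3),
$\wti\mu_{t_j}(\bbR\backslash S_d)\ge
\mu_{t_j}(\bbR\backslash S)-2\eps$. The sets $C$, $P$, and
$\bbR\backslash S_d$ are disjoint, so
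\[
\wti\alpha_j(\bbR)+\wti\mu_{t_j}(\bbR\backslash S)\ge
(1-\eps)\mu_{t_j}(C)+(1-\eps)^2\sum_lc_l
+\mu_{t_j}(\bbR\backslash S)-2\eps\ge1-5\eps .
\]

(C), (D) In case (C) choose $y\notin S$ with $|y-x|<\eps/2$, and in
case (D) let $y=x_*$. Then $y\notin C$. For $\kappa>0$ take
$q(z)=\kappa\,(y+\kappa+\kappa F_\tau(y)-z)^{-1}$, so that
\[
1/g(z)=(y-z)/\kappa+1+F_\tau(y)-F_\tau(z).
\]
Here $g(y)=1$ and $\varsigma(\bbR)=\kappa$, and a given point outside
$C$ is a pole for at most one $\kappa$. As $\kappa\to0$, $qF_\tau\to0$
uniformly outside any neighborhood of $C\cup\{y\}$. Hence $(\wti m,C)$
is an $\eps$-successor for all small $\kappa$ outside a countable set.
The identity $\int d\varsigma(\lambda)(\lambda-y)^{-1}=1$ gives
$\dist(y,\supp(\varsigma))\le\kappa$ and, by the Cauchy--Schwarz
inequality, $\int d\varsigma(\lambda)(\lambda-y)^{-2}\ge1/\kappa$. For
small $\kappa$ this proves (C) and (D).
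\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2.2}]
Start with $m_0(z)=z-a_0$, $a_0\in S$, and $C_0=\emptyset$. Consider
the tasks (A) and (B) for each $j$, (C) for each $x$ in a countable
dense subset of $\partial S$, and (D) if $x_*$ is given. Arrange them
in a sequence in which each occurs infinitely often. Let $(m_n,C_n)$ be
a $2\eps_n$-successor of $(m_{n-1},C_{n-1})$ which fulfills the $n$th
task with $\eps=\eps_n$. We require that $e=2\sum_n\eps_n$ satisfy
$e+e^{1/2}\le\delta$. Then $a_n\to a$, and $\sigma_n$ increases to a
finite measure $\sigma$. Let $m$ and $\mu_t$ belong to these limits. By
(F3), we may choose the numbers $\eps_l$, $l>n$, so small that
\begin{equation}\label{2.11}
\mu_{t_j}(\bbR\backslash S)\ge\mu^{(n)}_{t_j}(\bbR\backslash S)-1/n,
\quad j\le n.
\end{equation}

Fix $j$. Inequalities between measures survive weak limits, so for all
large $n$
\[
\mu_{t_j}\ge p_n\alpha_j^{(n)},\qquad
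p_n=\prod_{l>n}(1-2\eps_l)\to1 .
\]
Since $\alpha_j^{(n)}\sim\omega_j|_{C_n}$, the tasks (A) give
$\omega_j\ll\mu_{t_j}$. The part of $\mu_{t_j}|_S$ that is singular
with respect to $\omega_j$ has mass at most
$1-p_n\alpha_j^{(n)}(\bbR)-\mu_{t_j}(\bbR\backslash S)$. By the tasks
(B) and \eqref{2.11}, this mass is zero. This proves (i).

For every $d>0$, the measure $\sigma$ agrees outside $S_d$ with some
$\sigma_n$, so $\supp(\sigma)\backslash S_d$ is finite. Now $H_0$
differs from $a\oplus\Lambda_\sigma$ by an operator of rank at most two
and of norm $\sigma(\bbR)^{1/2}\le e^{1/2}$, and
$\{a\}\cup\supp(\sigma)\subseteq S_e$. Thus
$\spec(H_0)\subseteq S_\delta$ and
$\spec_{ess}(H_0)=\supp(\sigma)'\subseteq S$. The essential spectrum
contains $\partial S$ by the tasks (C), and it contains $\inte(S)$ by
(i). This proves (ii). Finally, every $m_n$ is analytic at $x_*$, and
together with the tasks (D) this gives (iii).
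\end{proof}

\section{On Perturbations of Finite Rank and of Trace Class}\label{s3}

We now turn to the realization problem \eqref{1.3}, under the following
assumption.

\begin{hypothesis}\label{h3.1}
The set $S\subseteq\bbR$ is closed and nonempty, the real numbers
$t_j$, $j\in\calJ$, are distinct, and the functions
$M_j\in\calN_1(\calK_j)$ have measures $\Omega_j$ with
$\inte(S)\subseteq\supp(\Omega_j)\subseteq S$.
\end{hypothesis}

Let $A_j$ be multiplication by the variable in the model space
$L^2(\bbR,\calK_j;d\Omega_j)$ of \cite{GKMT}, Sect.~2, so that
$\spec(A_j)=\supp(\Omega_j)$. The choice $M_j(z)=(A-z)^{-1}$ shows that
$A_j$ can be any self-adjoint operator $A$ with
$\inte(S)\subseteq\spec(A)\subseteq S$. Choose a finite singular
measure $\nu$ on $S$ with respect to which the singular parts of all
$E_{A_j}$ are absolutely continuous. Let
$n_j(\lambda)\in\{0,1,\dots,\infty\}$ be the multiplicity function of
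the singular part of $A_j$. It is defined $\nu$-a.e., and for
matrix-valued $M_j$ it equals $\rank(d\Omega_j/d\nu)$.

\begin{definition}\label{d3.2}
Let $H$ be self-adjoint in $\calH$ with $\spec_{ess}(H)=S$. Let
$K\in\calB(\calK,\calH)$ be compact and injective, with $\ran(K)$
generating for $H$, and put $H_t=H+tKK^*$. We call $(H,K)$ a
\emph{joint realization} of $\{M_j\}_{j\in\calJ}$ if there are
$K_j\in\calB(\calK_j,\calH)$ such that \eqref{1.3} holds and the
smallest reducing subspace of $H_{t_j}$ containing $\ran(K_j)$ is
$\ran(E_{H_{t_j}}(S))$.
\end{definition}

By the model theorem (\cite{GKMT}, Theorem~3.3), a self-adjoint
operator $A$ for which $\ran(K_j)$ is generating is unitarily
equivalent to multiplication in the model space of the measure
$K_j^*E_A(\cdot)K_j$. Hence operators $K_j$ as in
Definition~\ref{d3.2} exist if and only if
\begin{equation}\label{3.1}
\text{the part of $H_{t_j}$ over $S$ is unitarily equivalent to $A_j$
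for all $j\in\calJ$.}
\end{equation}
We shall verify the definition in this form.

\begin{lemma}\label{l3.3}
Assume Hypothesis~\ref{h3.1}. There is a partition of $\bbR$ into Borel
sets $G_p$, $p\in\bbN$, such that for all $j$ and $p$ the spectrum of
the part of $A_j$ over $G_p$ contains $\inte(S)$.
\end{lemma}

\begin{proof}
Enumerate the triples $(j,p,O)$, where $O\subseteq S$ is a nonempty
open interval with rational endpoints. For each triple in turn, choose
a compact nowhere dense set $Q\subset O$ with $E_{A_j}(Q)\ne0$ which is
disjoint from the earlier ones, and put it into $G_p$. This is possible
because the earlier sets miss a subinterval of $O$, and in that
subinterval $E_{A_j}$ charges either a rational point or a compact set
of irrationals. Put all remaining points into $G_1$.
\end{proof}

Our principal realization theorem is the following.

\begin{theorem}\label{t3.4}
Assume Hypothesis~\ref{h3.1}.

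\noindent(i) Let $k\in\bbN$. A joint realization with $\dim(\calK)=k$
exists if and only if the absolutely continuous parts of the $A_j$ are
unitarily equivalent, their multiplicity is at most $k$, and
\begin{equation}\label{3.2}
\sum_{j\in\calJ}n_j(\lambda)\le k\quad\text{for $\nu$-a.e. }\lambda .
\end{equation}
(ii) A joint realization with $KK^*$ of trace class exists if and only
if the absolutely continuous parts of the $A_j$ are unitarily
equivalent.
\end{theorem}

\begin{proof}
\emph{Necessity.} The spectrum of $H_{t_j}$ outside $S$ is discrete. So
the Kato--Rosenblum theorem gives the equivalence of the absolutely
continuous parts in both cases. Let $\dim(\calK)=k$. The subspace
$\ran(K)$ is generating for every $H_t$, so all multiplicities are at
most $k$. Moreover, $n_j=\rank(W_j)$ $\nu$-a.e., where $W_j$ is the
Radon--Nikodym derivative of $K^*E_{H_{t_j}}(\cdot)K$ with respect to
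$\nu$. Condition \eqref{3.2} follows once we know that the $W_j$ have
mutually orthogonal ranges. This is due to Liaw and Treil \cite{LT}; we
include a short argument for later use. By Poltoratski's theorem
(\cite{Po94}, see also \cite{JL}), for every finite complex measure
$\mu$ the quotient $F_\mu(\lambda+i\eps)/F_\nu(\lambda+i\eps)$ tends to
$(d\mu/d\nu)(\lambda)$ for $\nu$-a.e.~$\lambda$ as $\eps\downarrow0$.
The functions $N_j(z)=K^*(H_{t_j}-z)^{-1}K$ satisfy
\begin{equation}\label{3.3}
N_i-N_j=(t_j-t_i)N_iN_j .
\end{equation}
Divide by $F_\nu^2$ and use that $|F_\nu(\lambda+i\eps)|\to\infty$
$\nu$-a.e. This gives $W_iW_j=0$ $\nu$-a.e.~for $i\ne j$.

\emph{Sufficiency.} Let $\calI=\{1,\dots,k\}$ in case (i) and
$\calI=\bbN$ in case (ii). Let $n_0$ be the common multiplicity
function of the absolutely continuous parts. We take Borel versions of
$n_0$ and the $n_j$ which vanish outside $S$ and, in case (i), satisfy
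the assumed bounds everywhere. Relabel the sets of Lemma~\ref{l3.3},
merging some if necessary, as $G_{j,l}$, $(j,l)\in\calJ\times\calI$.

For each $\lambda$ choose two injections,
\[
\{(j,i)\in\calJ\times\bbN\,|\,i\le n_j(\lambda)\}\to\calI
\quad\text{and}\quad\{i\in\bbN\,|\,i\le n_0(\lambda)\}\to\calI .
\]
For $\lambda\in G_{j,l}$ we require that they map $(j,1)$ and $1$,
respectively, to $l$ whenever these elements are present. This can be
done in a Borel way: number the elements in the order of a fixed
enumeration and then apply a transposition. Let $B_{j,l}$ be the set of
$\lambda$ for which the first injection maps some $(j,i)$ to $l$, and
$B_{0,l}$ the set of $\lambda$ for which the second takes the value
$l$. Put
\begin{equation}\label{3.4}
d\omega_{j,l}=\chi_{B_{j,l}}\,d\nu
+\chi_{B_{0,l}}(1+\lambda^2)^{-1}d\lambda .
\end{equation}
Since $\sum_l\chi_{B_{j,l}}=n_j$ for $j\in\calJ\cup\{0\}$, the operator
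$A_j$ is unitarily equivalent to $\bigoplus_l\Lambda_{\omega_{j,l}}$.
For fixed $l$, the sets $B_{j,l}$, $j\in\calJ$, are disjoint. On
$G_{j,l}$ the measures $\omega_{j,l}$ and $E_{A_j}$ have the same null
sets, so $\supp(\omega_{j,l})\supseteq\inte(S)$. Hence
$\{\omega_{j,l}\}_{j\in\calJ}$ satisfies Hypothesis~\ref{h2.1}.

Apply Theorem~\ref{t2.2} to this family, with the coupling constants
$2^{-l}t_j$ and with $\delta=1/l$. We obtain an operator $H^{(l)}$ with
a cyclic unit vector $\phi_l$. Put $H=\bigoplus_lH^{(l)}$ and
$\calK=\ell^2(\calI)$, and let $K$ map the $l$th basis vector to
$2^{-l/2}\phi_l$. Then $K$ is injective, its range is generating, and
$KK^*$ is of trace class. A compact set disjoint from $S$ meets only
finitely many of the sets $\spec(H^{(l)})$, so $\spec_{ess}(H)=S$.
Finally, \eqref{3.1} follows from Theorem~\ref{t2.2}\,(i).
\end{proof}

\section{On Perturbations Beyond the Trace Class}\label{s4}

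Let $\|\cdot\|_\fS$ be a symmetric norm on the operators of finite
rank, and let $\fS$ be the ideal obtained by completion. Write
$\Phi(N)$ for the norm of an orthogonal projection of rank $N$, with
$\Phi(1)=1$. We assume that $\fS$ is not the trace class, which is
equivalent to
\begin{equation}\label{4.1}
\Phi(N)/N\to0\quad\text{as }N\to\infty
\end{equation}
(see \cite{GK}, Ch.~III). Direct sums of rank one problems cannot
change the absolutely continuous spectrum. We use instead the following
lemma, which turns approximate intertwining relations into exact ones
for several coupling constants at once.

\begin{lemma}\label{l4.1}
Let $H$ and $V$ be self-adjoint in $\calH$, with $V$ bounded, and let
$t_1,\dots,t_n$ be distinct real numbers. For each $j$ let $X_j$ be
self-adjoint in $\calL_j$, and let $U_j:\calL_j\to\calH$ be an isometry
which maps $\dom(X_j)$ into $\dom(H)$. Suppose that
$U_jX_j-(H+t_jV)U_j$ extends to a bounded operator $R_j$ of finite
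rank, and that $\sum_j\|R_j\|_\fS<\eta$. Put $\calL=\bigoplus_j\calL_j$
and $X=\bigoplus_jX_j$, and let $b,c>0$, $b^2+c^2=1$.

Then there are a self-adjoint $\Theta\in\fS$ in $\calH\oplus\calL$ and
an injective nonnegative $W\in\fS$ in $\calL$ such that the isometries
$\wti U_jf=(bU_jf,cf)$ satisfy
\begin{equation}\label{4.2}
\big((H\oplus X)+\Theta+t_j(V\oplus W)\big)\wti U_j=\wti U_jX_j
\quad\text{on }\dom(X_j).
\end{equation}
Moreover, $\|\Theta\|_\fS+\|W\|_\fS\le C\eta$, where $C$ depends only
on $c$ and $t_1,\dots,t_n$.
\end{lemma}

\begin{proof}
Let $U,R:\calL\to\calH$ be the row operators formed by the $U_j$ and
the $R_j$. Put $T=\bigoplus_jt_jI_{\calL_j}$ and $\Xi=(b/c)^2R^*U$. The
diagonal blocks of $\Xi$ are self-adjoint, because
$U_j^*R_j=X_j-U_j^*(H+t_jV)U_j$ on $\dom(X_j)$. Define $W$ by its
blocks,
\[
W_{ij}=\frac{(\Xi-\Xi^*)_{ij}}{t_i-t_j}\quad(i\ne j),\qquad
W_{jj}=Q_j+\sum_{i\ne j}|W_{ij}|,
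\]
where $Q_j\ge0$ is injective with trace less than $\eta$. We have
$W_{ji}=W_{ij}^*$, and
$\big(\begin{smallmatrix}|B^*|&B\\B^*&|B|\end{smallmatrix}\big)\ge0$
for every bounded operator $B$. Hence $W\ge\bigoplus_jQ_j$. Since
$TW-WT=\Xi-\Xi^*$, the operator
\[
\Theta=\begin{pmatrix}0&(b/c)R\\(b/c)R^*&-\Xi-WT\end{pmatrix}
\]
is self-adjoint. Applied to $f\in\dom(X_j)$, the left-hand side of
\eqref{4.2} has the components
\[
b(H+t_jV)U_jf+bR_jf=bU_jX_jf,\qquad
c\,\Xi f+c(X-\Xi-WT+t_jW)f=cX_jf .
\]
The norm estimate is immediate from the formulas.
\end{proof}

\begin{theorem}\label{t4.2}
Assume Hypothesis~\ref{h3.1} and \eqref{4.1}. Then there is a joint
realization with $KK^*\in\fS$.
\end{theorem}

\begin{proof}
We shall use the following analog of (F3). Let $B$ be self-adjoint,
$y\in\ran(E_B(\bbR\backslash S))$, and $\eps>0$. Then there is an
$\eta>0$ such that
\begin{equation}\label{4.3}
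\|E_{(B\oplus B')+\Theta}(S)y\|\le\eps\quad\text{for all self-adjoint
$B'$ and $\Theta$ with }\|\Theta\|\le\eta .
\end{equation}
Indeed, the Borel transform of the spectral measure of $y$ changes by
at most $\eta\|y\|^2|\mathrm{Im}\,z|^{-2}$, and $S$ is closed.

Let $A_{j,n}$, acting in $\calL_{j,n}$, be the part of $A_j$ over
$G_1\cup\dots\cup G_n$, with $G_p$ from Lemma~\ref{l3.3}. We construct
increasing Hilbert spaces $\calH_n$, self-adjoint operators $H^{(n)}$
and injective nonnegative operators $V^{(n)}\in\fS$ in $\calH_n$, and
isometries $U_{j,n}:\calL_{j,n}\to\calH_n$, $j\in\calJ$, $j\le n$,
which intertwine $A_{j,n}$ with $H^{(n)}+t_jV^{(n)}$. We start with any
$H^{(0)}$ whose spectrum and essential spectrum equal $S$, and any
injective $V^{(0)}\ge0$ of trace class. By convention, $U_{n,n-1}$ is
defined on the zero space.

\emph{The inductive step.} At step $n$ we are given a number
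$\eps=\eps_n\in(0,1)$, an index $j\le n$, and a vector
$h\in\calH_{n-1}$ with $\|h\|\le1$. Let $B=H^{(n-1)}+t_jV^{(n-1)}$.
Write $h=h_1+h_2+h_3$, where $h_1$ is the projection of $h$ onto
$\ran(U_{j,n-1})$ and $h_3=E_B(\bbR\backslash S)h$. Then $h_2$ lies in
the reducing subspace $\ran(E_B(S))\ominus\ran(U_{j,n-1})$.

As in the proof of the Weyl--von Neumann--Kuroda theorem \cite{Ku}, we
cut $h_2$ into approximate eigenvectors. Choose $d>0$ with
$\|h_2-E_B([-d,d))h_2\|\le\eps$, and divide $[-d,d)$ into $N$ half-open
intervals $I_i$ of equal length. Keep those with $E_B(I_i)h_2\ne0$, all
of which meet $S$, and let $e_i$ be the normalized vectors
$E_B(I_i)h_2$. Since $\partial S$ is nowhere dense, we can choose
$\lambda_i\in I_i\backslash\partial S$. Let $D_n$ be the diagonal
matrix whose entries are those $\lambda_i$ that lie outside $S$.

Put $X_j=A_{j,n}\oplus D_n$, and $X_l=A_{l,n}$ for the other indices
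$l\le n$. For each $l\le n$, let $X_l^+$ be the part of $X_l$
orthogonal to the domain of $U_{l,n-1}$. Adjoin the space of $X_l^+$ to
$\calH_{n-1}$. Extend $V^{(n-1)}$ to it by an injective $Q_l\ge0$ of
small trace, extend $H^{(n-1)}$ by $X_l^+-t_lQ_l$, and extend
$U_{l,n-1}$ by the identity. The resulting isometries $U_l$ satisfy the
hypotheses of Lemma~\ref{l4.1} with $R_l=0$.

By Lemma~\ref{l3.3} and the choice of $D_n$, the distinct numbers
$\lambda_i$ all belong to $\spec(X_j^+)$. So there are orthonormal
vectors $f_i$ with $\|(X_j^+-\lambda_i)f_i\|\le N^{-2}$. Replace $U_j$
by $U_j+\sum_i(e_i-f_i)f_i^*$. This is again an isometry, since the
$e_i$ are orthogonal to the old range. Its range contains $h_1$ and all
$e_i$, and now
\[
R_j=\sum_i(e_i-f_i)\big((X_j^+-\lambda_i)f_i\big)^*
+\sum_i\big((X_j^+-\lambda_i)f_i\big)f_i^*
-\sum_i\big((B-\lambda_i)e_i\big)f_i^* .
\]
The vectors $(B-\lambda_i)e_i$ are orthogonal and have norm at most
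$2d/N$. Hence $\|R_j\|_\fS\le3/N+2d\,\Phi(N)/N$, which tends to zero by
\eqref{4.1}.

Apply Lemma~\ref{l4.1} with $c=\eps$. This defines $\calH_n$,
$H^{(n)}$, and $V^{(n)}$, and we let $U_{l,n}$ be the restriction of
$\wti U_l$ to $\calL_{l,n}$. We have
\[
H^{(n)}=(H^{(n-1)}\oplus Y_n)+\Theta_n,\qquad
V^{(n)}=V^{(n-1)}\oplus W_n,
\]
where $Y_n$ is a finite direct sum of parts of the $A_l$ and two copies
of $D_n$. If $N$ is large and the $Q_l$ are small, then
$\spec(D_n)\subseteq S_\eps$ and
$\|\Theta_n\|_\fS+\|W_n\|_\fS\le\eps$. By \eqref{4.3} we can also
arrange that $h_3$ is within $\eps$ of the spectral subspace
$\mathcal Y_n$ of $H^{(n)}+t_jV^{(n)}$ belonging to $\bbR\backslash S$.
Note that $\|\wti U_l-U_l\|\le2\eps$ and that $\wti U_j$ maps the space
of $D_n$ into $\mathcal Y_n$. It follows that
$\|U_{l,n}-U_{l,n-1}\|\le2\eps_n$ on the domain of $U_{l,n-1}$, and
that
\begin{equation}\label{4.4}
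\|h-U_{j,n}x_n-y_n\|\le4\eps_n\quad\text{for some }
x_n\in\calL_{j,n},\ \|x_n\|\le1,\ y_n\in\mathcal Y_n .
\end{equation}

\emph{The limit.} Fix a countable dense subset of the unit ball of each
$\calH_n$ as soon as this space is constructed. Arrange that every pair
$(j,h)$, with $h$ in one of these sets, is treated infinitely often.
Let $\sum_n\eps_n<\infty$, and let $\calH$ be the completion of
$\bigcup_n\calH_n$. Put
\[
H=\Big(H^{(0)}\oplus\bigoplus_nY_n\Big)+\sum_n\Theta_n,\qquad
V=V^{(0)}\oplus\bigoplus_nW_n,\qquad K=V^{1/2}.
\]
Then $V\in\fS$ is injective, so $\ran(K)$ is dense. Since
$\sum_n\Theta_n$ is compact and the $D_n$ are finite matrices with
spectrum in $S_{\eps_n}$, we have $\spec_{ess}(H)=S$. The $U_{j,n}$
converge on $\bigcup_n\calL_{j,n}$, and the limit extends to an
isometry $U_{j,\infty}$ on the space of $A_j$. Passing to the limit in
the resolvents shows that $U_{j,\infty}$ intertwines $A_j$ with
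$H_{t_j}$. In particular,
$\ran(U_{j,\infty})\subseteq\ran(E_{H_{t_j}}(S))$.

Suppose that $(j,h)$ was treated at step $n$. By \eqref{4.3} we may
choose the later $\eps_l$ so small that
$\|E_{H_{t_j}}(S)y_n\|\le\eps_n$ and
$\|U_{j,\infty}x_n-U_{j,n}x_n\|\le\eps_n$. Then \eqref{4.4} shows that
$E_{H_{t_j}}(S)h$ is within $6\eps_n$ of $\ran(U_{j,\infty})$.
Therefore $\ran(U_{j,\infty})=\ran(E_{H_{t_j}}(S))$, which proves
\eqref{3.1}.
\end{proof}

If $S$ is bounded, the operators $H$ constructed in
Theorems~\ref{t3.4} and \ref{t4.2} are bounded.

\section{On Extensions with Finite Deficiency Indices}\label{s5}

Let $\dot H$ be a densely defined closed prime symmetric operator with
deficiency indices $(k,k)$, $k\in\bbN$. Let
$(\bbC^k,\Gamma_0,\Gamma_1)$ be a boundary triple for $\dot H^*$ with
Weyl function $M$ (see \cite{BHS}). The analog of the family $H_t$ is
the family of self-adjoint extensions
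\[
H^{[t]}=\dot H^*\big|_{\ker(\Gamma_1-t\Gamma_0)},\quad t\in\bbR.
\]
We recall two facts from \cite{BHS}; in the normalization $M(i)=iI$
they are contained in \cite{GKMT}, Theorems~4.6 and 4.10. First,
$H^{[t]}$ is unitarily equivalent to multiplication in the $L^2$-space
of the measure of the Herglotz function $(t-M)^{-1}$. Second, a scalar
Herglotz function is the Weyl function of such a triple, with $k=1$, if
and only if
\begin{equation}\label{5.1}
M(iy)/y\to0\quad\text{and}\quad y\,\mathrm{Im}\,M(iy)\to\infty
\quad\text{as }y\uparrow\infty .
\end{equation}

\begin{theorem}\label{t5.1}
Assume Hypothesis~\ref{h3.1} and let $k\in\bbN$. The following are
equivalent.

\noindent(i) There are $\dot H$ and a boundary triple as above such
that, for every $j\in\calJ$, the extension $H^{[t_j]}$ has essential
spectrum $S$ and its part over $S$ is unitarily equivalent to $A_j$.

\noindent(ii) The absolutely continuous parts of the $A_j$ are
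unitarily equivalent, their multiplicity is at most $k$, and
\eqref{3.2} holds.
\end{theorem}

\begin{proof}
Assume (i). The resolvent differences have finite rank, so the
absolutely continuous parts are unitarily equivalent, and all
multiplicities are at most $k$. The functions $N_j=(t_j-M)^{-1}$
satisfy \eqref{3.3}. Near any bounded interval they differ from Borel
transforms of finite measures by analytic functions. So the proof of
\eqref{3.2} given in Section~\ref{s3} applies.

Assume (ii). By the splitting \eqref{3.4} and by taking direct sums, it
suffices to treat $k=1$ and $A_j=\Lambda_{\omega_j}$ under
Hypothesis~\ref{h2.1}. After a translation, $0$ is neither an atom of
any $\omega_j$ nor an isolated point of $S$. Let $\vartheta(z)=-1/z$.
The closed set $S^\flat=\vartheta(S\backslash\{0\})\cup\{0\}$ and the
images of the $\omega_j$ under $\vartheta$ satisfy
Hypothesis~\ref{h2.1}. Let $m$ be given by Theorem~\ref{t2.2} for these
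data, with $x_*=0$, and put $M=m\circ\vartheta$. Then \eqref{5.1}
holds, because
\[
M(iy)/y\to i\sigma(\{0\})=0,\qquad
y\,\mathrm{Im}\,M(iy)=1+\int_\bbR
\frac{d\sigma(\lambda)}{\lambda^2+y^{-2}}\to\infty .
\]
By \eqref{2.2} and the identity
$(\lambda-\vartheta(z))^{-1}=\lambda^{-1}
+\lambda^{-2}(\vartheta(\lambda)-z)^{-1}$, the measure of
$(t_j-M)^{-1}$ is the image under $\vartheta$ of
$\lambda^{-2}d\mu_{t_j}|_{\bbR\backslash\{0\}}$. Its restriction to $S$
is therefore equivalent to $\omega_j$. The nonzero accumulation points
of its support form the set $S\backslash\{0\}$. The point $0$ is an
accumulation point if and only if $\supp(\mu_{t_j})$ is unbounded. By
Theorem~\ref{t2.2}\,(ii), this means that $S^\flat$ is unbounded, that
is, $0\in S$.
\end{proof}

\section{Examples and Limitations}\label{s6}

We first illustrate the results for $S=\bbR$, where no part of the
spectrum is disregarded.

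\begin{example}\label{e6.1}
(i) Let $Z_t$, $t\in\bbQ$, be pairwise disjoint countable dense subsets
of $\bbR$. By Theorem~\ref{t3.4} there are $H$ and $\phi$ such that,
for every rational $t$, the operator $H+t\phi\phi^*$ has simple pure
point spectrum with set of eigenvalues $Z_t$. For $Z_t=\bbQ-\pi t$, it
is unitarily equivalent to $H-\pi t$.

\noindent(ii) Split $\bbQ$ into three dense sets. The norm
$\sum_{n\ge1}2^{-n}\|\cdot\|_{\calB_{1+1/n}}$ satisfies \eqref{4.1}. So
Theorem~\ref{t4.2} gives $H$ and $V\ge0$, with $V\in\calB_p$ for all
$p>1$, such that $H+tV$ is pure point for $t$ in the first set, purely
singular continuous for $t$ in the second, and purely absolutely
continuous for $t$ in the third.
\end{example}

\begin{remark}\label{r6.2}
Our theorems do not prescribe the discrete spectrum, they concern
countably many operators, and they use the couplings $L_j=t_jI$. None
of these restrictions can simply be dropped.

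(i) Let $k=1$. The eigenvalues of $H_t$ in a gap of $S$ solve $m(x)=t$,
where $m=-(\phi,(H-\cdot\,)^{-1}\phi)^{-1}$ is meromorphic and
nonconstant in $\bbC\backslash S$. If the $t_j$ are dense in $\bbR$,
every gap therefore contains eigenvalues of some $H_{t_j}$. These
cannot be assigned freely: any set of them that accumulates inside a
gap determines $m$, and hence all the $A_j$.

(ii) Suppose $H_tu_t=\lambda u_t$ with $u_t\ne0$. Then $K^*u_t\ne0$,
since $\ran(K)$ is generating, and $(t-t')(K^*u_t,K^*u_{t'})=0$. So a
fixed $\lambda$ is an eigenvalue for at most countably many $t$. Thus
Theorems~\ref{t3.4}\,(ii) and \ref{t4.2} fail for every uncountable set
of coupling constants.

(iii) For general matrices $L_j$, no pointwise condition on
multiplicities can decide realizability by the operators $H+KL_jK^*$.
Take $S=\bbR$, $k=2$, $L_1=0$, and $L_2=\mathrm{diag}(1,0)$. Let $A$
and $B$ be cyclic operators with spectrum $\bbR$ and with singular,
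mutually singular spectral measures. The pair
$(A\oplus A\oplus B,\,A\oplus B\oplus B)$ is realizable: add the cyclic
operator $A\oplus B$ to a rank one realization of $(A,B)$. Its part
$(A\oplus A,\,A)$ is not. Indeed, let $\phi$ be the first column of
$K$. The two operators agree on the orthogonal complement of the cyclic
subspace of $\phi$. On that subspace their multiplicities are at most
one and would have to differ by one. The second operator would then
have multiplicity zero there, which is absurd.
\end{remark}

\end{document}
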